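\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title[A short proof of Huang's dimension bound]{A short proof of Huang's dimension bound for harmonic functions with polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $M^{n}$ be a complete manifold with nonnegative Ricci curvature and maximal volume growth, whose only tangent cone at infinity is $C(X)$.
X.-T. Huang proved that the harmonic functions on $M$ of growth order at most $k$ form a space of dimension at most $N_{X}(k(k+n-2))$, where $N_{X}$ counts the eigenvalues of $X$.
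We give a short proof of this sharp bound.
If the dimension were larger, some nonzero function in the space would vanish at any $N_{X}(k(k+n-2))$ prescribed points.
We rule this out by rescaling at a point where its weighted absolute value is largest.
The proof uses no frequency function and no three circles theorem, and it also applies to collapsed manifolds with a unique conic limit measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n},g)$, $n\geq2$, be a complete connected noncompact manifold with nonnegative Ricci curvature and volume measure $\mu$.
Choose $p\in M$ and put $\rho=d(p,\cdot)$.
For $k>0$ we write $h_{k}=h_{k}(M)$ for the dimension of
$$\mathcal{H}_{k}(M)=\{u\in C^{\infty}(M)\mid \Delta u=0,\ |u|\leq C(1+\rho)^{k}\text{ for some }C>0\}.$$
We say that $M$ has maximal volume growth if
$$\alpha:=\lim_{r\rightarrow\infty}r^{-n}\mu(B_{r}(p))>0.$$

Colding and Minicozzi \cite{CM97} showed that $h_{k}$ is finite, as Yau had conjectured.
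The estimate $h_{k}\leq C(n)k^{n-1}$, which has the Euclidean order of magnitude, was found by Colding and Minicozzi \cite{CM98} and by Li \cite{L97}.
The stronger inequality $h_{k}(M)\leq h_{k}(\mathbb{R}^{n})$ is false in general.
Donnelly \cite{Don01} gave a counterexample with non-integer $k$, and the recent preprint \cite{OAI26} gives one with integer $k$ and non-unique tangent cones at infinity.

Sharp asymptotic information on $h_{k}$ was obtained by Li and Wang \cite{LW99} for nonnegative sectional curvature, and by Huang \cite{Huang20} when $M$ has maximal volume growth and a unique tangent cone at infinity.
In the latter case the tangent cone is a metric cone $C(X)$.
Let $0=\lambda_{0}<\lambda_{1}\leq\lambda_{2}\leq\ldots$ be the eigenvalues of $X$, repeated according to multiplicity.
Define $\alpha_{j}\geq0$ by $\alpha_{j}(\alpha_{j}+n-2)=\lambda_{j}$, and set
\begin{align}\label{count}
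N_{X}(\lambda)=\#\{j\geq0\mid\lambda_{j}\leq\lambda\},\qquad \mathscr{D}_{X}=\{\alpha_{j}\mid j\geq0\}.
\end{align}
The work of Ding, Xu and Huang gives the following lower bound.

\begin{thm}[see \cite{D04}, \cite{X16}, and Theorem 1.2 in \cite{Huang19}]\label{lower}
Let $M^{n}$ be complete, with nonnegative Ricci curvature, maximal volume growth and a unique tangent cone at infinity $C(X)$.
If $k(k+n-2)>\lambda_{1}$ and $0<\beta<k$, then $h_{k}\geq N_{X}(\beta(\beta+n-2))$.
\end{thm}

The matching upper bound is the main theorem of \cite{Huang21}.
The purpose of this paper is to give a simpler proof of it.

\begin{thm}[Huang, Theorem 1.6 in \cite{Huang21}]\label{main}
Let $M^{n}$ be complete, with nonnegative Ricci curvature, maximal volume growth and a unique tangent cone at infinity $C(X)$.
Then for every $k>0$,
\begin{align}\label{upper}
h_{k}\leq N_{X}(k(k+n-2)).
\end{align}
\end{thm}

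The difficulty is that a harmonic function may degenerate when $M$ is blown down.
Huang deals with it by first proving a uniform doubling estimate on $\mathcal{H}_{k}(M)$.
He selects good scales for the Dirichlet energy by a lemma of \cite{CM97}, passes the energy to the cone, uses the monotonicity of the frequency there, and spreads the resulting inequality to all large scales by Xu's three circles theorem \cite{X16}.
He then blows down an orthonormal basis of the functions in $\mathcal{H}_{k}(M)$ vanishing at $p$.
Good scales and frequency functions also underlie an earlier dimension comparison of Honda (see \cite{H15} and Theorem 5.45 in the arXiv version of \cite{H11}).
More recently, Wang \cite{W25} adapted Huang's method to minimal submanifolds, and Cai and Lai \cite{CL26} treated locally conformally flat manifolds, again by a uniform doubling estimate followed by orthonormalization.
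Lin, Wang and Xu \cite{LWX26} use Theorem \ref{main} to prove the Euclidean comparison, for integer $k$, on three-manifolds with nonnegative sectional curvature and maximal volume growth.

Our proof needs no doubling estimate.
Given $0\neq u\in\mathcal{H}_{k}(M)$, a large scale $R$, and $\beta$ slightly larger than $k$, we look at a maximum point of
$$\frac{|u|}{(R+\rho)^{\beta}}.$$
This point lies at distance $O(R)$ from $p$, because no nonzero harmonic function on $C(X)$ is bounded by $r^{\beta}$.
So $u$, normalized at this point, does not degenerate at the scale $R$ (Proposition \ref{key}).
Theorem \ref{main} follows by prescribing zeros of $u$.
Apart from the basic structure of $C(X)$, the only results quoted are the Cheng--Yau gradient estimate, the Arzel\`a--Ascoli theorem, and the fact that limits of harmonic functions are harmonic.
Even the finiteness of $h_{k}$ is not assumed.

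\begin{rem}
Both devices are borrowed from other subjects.
Rescaling where a weighted supremum is attained, in order to contradict a Liouville theorem at a non-indicial weight, is standard in gluing constructions; see Mazzeo and Pacard \cite{MP96}.
Related arguments in regularity theory are due to Simon \cite{Si97} and Serra \cite{Se15}.
Chen (Lemma 3.1 in \cite{Ch26}) selects a scale for a space of harmonic functions by nearly maximizing a weighted determinant, with a loss in the growth exponent.
Bounding a dimension by imposing vanishing conditions is the classical Poincar\'e--Siegel argument for holomorphic functions; see e.g. \cite{Ni04}.
Our contribution is the observation that the two devices together give (\ref{upper}) directly.
\end{rem}

As in \cite{Huang21}, Theorems \ref{lower} and \ref{main} and Weyl's law have the following consequence.
This is the only place where Theorem \ref{lower} is used.

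\begin{cor}[Corollaries 1.8 and 1.9 in \cite{Huang21}]\label{cor}
Under the assumptions of Theorem \ref{main}, equality holds in (\ref{upper}) whenever $k\notin\mathscr{D}_{X}$.
Moreover, with $\omega_{n}$ the volume of the Euclidean unit ball,
$$\lim_{k\rightarrow\infty}k^{1-n}h_{k}=\frac{2\alpha}{(n-1)!\,\omega_{n}}.$$
\end{cor}

Huang's three circles theorem is also a quick consequence of Proposition \ref{key}.
Let $J_{u}(r)$ denote the mean value of $u^{2}$ over $B_{r}(p)$.

\begin{thm}[Theorem 1.10 in \cite{Huang21}]\label{growth}
Under the assumptions of Theorem \ref{main}, to each nonzero $u\in\mathcal{H}_{k}(M)$ there corresponds $\gamma\in\mathscr{D}_{X}\cap[0,k]$ such that
\begin{description}
\item[(1)] $\limsup_{r\rightarrow\infty}J_{u}(2r)/J_{u}(r)\leq2^{2\gamma}$;
\item[(2)] $u\in\mathcal{H}_{t}(M)$ for all $t>\gamma$;
\item[(3)] $u\notin\mathcal{H}_{t}(M)$ for all $0<t<\gamma$.
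\end{description}
\end{thm}

In Section \ref{sec-5} we note that the proof of Theorem \ref{main} covers the collapsed cases considered in \cite{Huang21}, without the volume upper bound or the shift of $k$ that appear there.

\section{Preliminaries and notations}\label{sec-2}

This section collects the standard facts that we quote.
Until Section \ref{sec-5}, $M$ satisfies the assumptions of Theorem \ref{main}.

By Cheeger and Colding \cite{CC96}, \cite{CC97}, every sequence $R_{i}\rightarrow\infty$ has a subsequence along which
\begin{align}\label{blowdown}
\Bigl(M,\,p,\,R_{i}^{-1}d,\,\frac{\mu}{\mu(B_{R_{i}}(p))}\Bigr)\longrightarrow(C(X),p_{\infty},d_{C(X)},m)
\end{align}
in the pointed measured Gromov--Hausdorff sense.
Here $p_{\infty}$ is the tip, and $m$ is $\alpha^{-1}$ times the $n$-dimensional Hausdorff measure, so the limit does not depend on the sequence.
We write points of $C(X)$ as $(x,r)$, where $x\in X$ and $r$ is the distance to the tip.
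Then $dm=r^{n-1}dr\,dm_{X}$ for a finite measure $m_{X}$ on $X$.

The cross section $(X,d_{X},m_{X})$ is a compact $\mathrm{RCD}(n-2,n-1)$ space \cite{Ke15}.
Hence $\lambda_{j}\rightarrow\infty$, and $L^{2}(X)$ has an orthonormal basis $\{\varphi_{j}\}_{j\geq0}$ with $-\Delta_{X}\varphi_{j}=\lambda_{j}\varphi_{j}$.
The $\varphi_{j}$ are Lipschitz \cite{J14}, and $\varphi_{0}$ is constant.
For locally Lipschitz functions $v,\psi$ on $C(X)$, the usual formula in polar coordinates
\begin{align}\label{polar}
\langle Dv,D\psi\rangle=\partial_{r}v\,\partial_{r}\psi+r^{-2}\langle D_{X}v(\cdot,r),D_{X}\psi(\cdot,r)\rangle
\end{align}
holds $m$-a.e.; see \cite{GH18}, and also \cite{H15}, \cite{Ke15}.
A harmonic function on $C(X)$ means a locally Lipschitz $v$ such that $\int\langle Dv,D\psi\rangle\,dm=0$ for all compactly supported Lipschitz $\psi$.

\begin{defn}
A \emph{blow-down sequence} is a sequence $R_{i}\rightarrow\infty$ satisfying (\ref{blowdown}), together with a choice of Gromov--Hausdorff approximations $\Phi_{i}$ realizing the convergence.
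For $z_{i}\in M$ with $\rho(z_{i})/R_{i}$ bounded, we write $z_{i}\rightarrow z$ if $\Phi_{i}(z_{i})\rightarrow z$ in $C(X)$.
For functions $u_{i}$ on $M$ and a continuous $v$ on $C(X)$, we write $u_{i}\rightarrow v$ if $u_{i}(z_{i})\rightarrow v(z)$ whenever $z_{i}\rightarrow z$.
This is locally uniform convergence.
\end{defn}

Every point of $C(X)$ is the limit of some sequence $z_{i}$, and every sequence with $\rho(z_{i})/R_{i}$ bounded has a convergent subsequence.
If $z_{i}\rightarrow z$, then $\rho(z_{i})/R_{i}\rightarrow r(z)$.

\begin{prop}\label{compact}
Let $R_{i}$ be a blow-down sequence and $\beta>0$.
Let $u_{i}$ be harmonic functions on $M$ with $|u_{i}|\leq(1+\rho/R_{i})^{\beta}$.
Then a subsequence of $u_{i}$ converges to a harmonic function on $C(X)$.
\end{prop}

\begin{proof}
The Cheng--Yau estimate \cite{CY75} says that
$$\sup_{B_{s}(p)}|\nabla u_{i}|\leq C(n)s^{-1}\sup_{B_{2s}(p)}|u_{i}|.$$
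So in the rescaled metrics the $u_{i}$ are uniformly bounded and uniformly Lipschitz on each ball about $p$ of fixed radius.
By the Arzel\`a--Ascoli theorem, a subsequence converges to a locally Lipschitz function.
Under measured Gromov--Hausdorff convergence with a lower Ricci curvature bound, a uniform limit of uniformly Lipschitz harmonic functions on a ball is harmonic (see \cite{D02}, \cite{H11}, or Theorem 4.4 in \cite{AH18}).
\end{proof}

\section{Harmonic functions on the tangent cone at infinity}\label{sec-3}

For $k>0$, consider the following space of continuous functions on $C(X)$:
$$\mathcal{P}_{k}=\mathrm{span}\{r^{\alpha_{j}}\varphi_{j}(x)\mid\alpha_{j}\leq k\}.$$
By (\ref{count}), $\dim\mathcal{P}_{k}=N_{X}(k(k+n-2))$.
We need two well-known consequences of separation of variables, and we include the proof.

\begin{prop}\label{liouville}
Let $v$ be harmonic on $C(X)$ and let $\beta>0$.
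\begin{description}
\item[(1)] If $|v|\leq(1+r)^{\beta}$, then $v\in\mathcal{P}_{\beta}$.
\item[(2)] If $|v|\leq r^{\beta}$ and $\beta\notin\mathscr{D}_{X}$, then $v=0$.
\end{description}
\end{prop}

\begin{proof}
The function $a_{j}(r)=\int_{X}v(x,r)\varphi_{j}(x)\,dm_{X}$ is locally Lipschitz on $[0,\infty)$.
Test the equation for $v$ with $\eta(r)\varphi_{j}(x)$, where $\eta\in C_{c}^{\infty}(0,\infty)$.
By (\ref{polar}),
$$\int_{0}^{\infty}\bigl(a_{j}'\eta'+\lambda_{j}r^{-2}a_{j}\eta\bigr)r^{n-1}dr=0.$$
Thus $a_{j}$ solves the Euler equation $r^{2}a''+(n-1)ra'=\lambda_{j}a$.
One solution is $r^{\alpha_{j}}$.
A second is $r^{2-n-\alpha_{j}}$, or $\log r$ if $n=2$ and $j=0$, and it is unbounded near $0$.
Therefore
\begin{align}\label{coeff}
\int_{X}v(x,r)\varphi_{j}(x)\,dm_{X}=c_{j}r^{\alpha_{j}}\qquad\text{for all }r>0,
\end{align}
with constants $c_{j}$.
In both cases, letting $r\rightarrow\infty$ shows that $c_{j}=0$ when $\alpha_{j}>\beta$.
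In case (2), letting $r\rightarrow0$ shows that $c_{j}=0$ when $\alpha_{j}<\beta$, and no $\alpha_{j}$ equals $\beta$.
Both assertions now follow from the completeness of $\{\varphi_{j}\}$.
\end{proof}

\section{Proof of main theorems}\label{sec-4}

The next proposition contains the main step.
Note that the scales are arbitrary and the functions may vary with $i$.

\begin{prop}\label{key}
Let $k>0$, let $R_{i}$ be a blow-down sequence, and let $u_{i}\in\mathcal{H}_{k}(M)$ be nonzero.
After multiplying each $u_{i}$ by a nonzero constant and passing to a subsequence, $u_{i}$ converges to a nonzero element of $\mathcal{P}_{k}$.
\end{prop}

\begin{proof}
Since $\alpha_{j}\rightarrow\infty$, we can fix $\beta>k$ with $(k,\beta]\cap\mathscr{D}_{X}=\emptyset$.
The function $|u_{i}|/(R_{i}+\rho)^{\beta}$ tends to $0$ at infinity, so it attains a positive maximum at some $y_{i}\in M$.
Divide $u_{i}$ by $u_{i}(y_{i})$ and put $S_{i}=R_{i}+\rho(y_{i})$.
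Then
\begin{align}\label{weight}
u_{i}(y_{i})=1,\qquad|u_{i}|\leq\Bigl(\frac{R_{i}+\rho}{S_{i}}\Bigr)^{\beta}\quad\text{on }M.
\end{align}
As $S_{i}\geq R_{i}$, this gives $|u_{i}|\leq(1+\rho/S_{i})^{\beta}\leq(1+\rho/R_{i})^{\beta}$.
So Proposition \ref{compact} applies at both scales $S_{i}$ and $R_{i}$.

Suppose that $R_{i}/S_{i}\rightarrow0$ along a subsequence, and blow down by $S_{i}$.
Since $\rho(y_{i})\leq S_{i}$, along a further subsequence $y_{i}\rightarrow y'$ and $u_{i}\rightarrow w$, with $w$ harmonic on $C(X)$.
By (\ref{weight}), $w(y')=1$ and $|w|\leq r^{\beta}$.
This contradicts Proposition \ref{liouville}(2).

Hence $\rho(y_{i})/R_{i}$ is bounded, and we use the given blow-down sequence $R_{i}$.
Along a subsequence $y_{i}\rightarrow y$ and $u_{i}\rightarrow v$, where $v$ is harmonic, $v(y)=1$ and $|v|\leq(1+r)^{\beta}$.
By Proposition \ref{liouville}(1), $v\in\mathcal{P}_{\beta}=\mathcal{P}_{k}$.
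\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\dim\mathcal{P}_{k}=N_{X}(k(k+n-2))$.
Evaluations at points span the dual space of $\mathcal{P}_{k}$.
So there are $z_{1},\ldots,z_{N}\in C(X)$ such that no nonzero element of $\mathcal{P}_{k}$ vanishes at all of them.
Fix a blow-down sequence, and points $z_{a,i}\in M$ with $z_{a,i}\rightarrow z_{a}$ for $a=1,\ldots,N$.

If $h_{k}>N$, then for each $i$ some nonzero $u_{i}\in\mathcal{H}_{k}(M)$ satisfies the $N$ linear conditions
$$u_{i}(z_{1,i})=\cdots=u_{i}(z_{N,i})=0.$$
Proposition \ref{key} then gives a nonzero $v\in\mathcal{P}_{k}$ with $v(z_{1})=\cdots=v(z_{N})=0$, a contradiction.
\end{proof}

We turn to the remaining statements of the introduction.
The deduction of the corollary follows \cite{Huang21}.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $k\notin\mathscr{D}_{X}$.
If $k<\alpha_{1}$, the right side of (\ref{upper}) is $1$, and the constants give equality.
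If $k>\alpha_{1}$, apply Theorem \ref{lower} with $\beta<k$ such that $[\beta,k]\cap\mathscr{D}_{X}=\emptyset$.

For all large $k$, Theorems \ref{lower} and \ref{main} give
$$N_{X}((k-1)(k+n-3))\leq h_{k}\leq N_{X}(k(k+n-2)).$$
Weyl's law for $X$ (see \cite{AHT18} and Proposition 2.6 in \cite{Huang20}) states that
$$\lim_{\lambda\rightarrow\infty}\lambda^{-\frac{n-1}{2}}N_{X}(\lambda)=\frac{n\omega_{n-1}\alpha}{(2\pi)^{n-1}}.$$
The limit formula follows, because $n!\,\omega_{n}\omega_{n-1}=2(2\pi)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $t_{0}=\inf\{t>0\mid u\in\mathcal{H}_{t}(M)\}$, and let $\gamma$ be the largest element of $\mathscr{D}_{X}\cap[0,t_{0}]$.
Then $\gamma\leq k$ and (3) holds.
Fix $l>t_{0}$ with $(t_{0},l]\cap\mathscr{D}_{X}=\emptyset$, so that $u\in\mathcal{H}_{l}(M)$.

Choose a blow-down sequence $R_{i}$ realizing the upper limit in (1).
By Proposition \ref{key}, along a subsequence, multiples of $u$ converge to a nonzero $v=\sum_{\alpha_{j}\leq\gamma}c_{j}r^{\alpha_{j}}\varphi_{j}$.
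The convergence is locally uniform, the measures in (\ref{blowdown}) converge weakly, and spheres about $p_{\infty}$ are $m$-null.
Hence
$$\lim_{i\rightarrow\infty}\frac{J_{u}(2R_{i})}{J_{u}(R_{i})}
=\frac{\sum_{\alpha_{j}\leq\gamma}2^{2\alpha_{j}}c_{j}^{2}/(2\alpha_{j}+n)}{\sum_{\alpha_{j}\leq\gamma}c_{j}^{2}/(2\alpha_{j}+n)}\leq2^{2\gamma},$$
which is (1).
For $t>\gamma$, iterating (1) gives $J_{u}(2^{q})\leq C\,2^{2tq}$ for all integers $q\geq0$.
The mean value inequality $\sup_{B_{s/2}(p)}u^{2}\leq C(n)J_{u}(s)$ of Li and Schoen \cite{LS84} now yields (2).
\end{proof}

\section{Remarks on the collapsed cases}\label{sec-5}

The proof of Theorem \ref{main} never estimates the volume of a ball in $M$.
Maximal volume growth serves only to make the limit in (\ref{blowdown}) a cone on which variables can be separated.
We therefore also have the following statement.

\begin{thm}\label{collapsed}
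Let $M^{n}$ be complete, with nonnegative Ricci curvature.
Suppose that all its tangent cones at infinity, with their renormalized limit measures, coincide with one metric cone $C(X)$, pointed at the tip.
Suppose that the measure is $r^{\kappa-1}dr\,dm_{X}$ for some $\kappa\geq2$, and that $X$ has positive one-dimensional Hausdorff measure.
Then $h_{k}\leq N_{X}(k(k+\kappa-2))$ for every $k>0$.
\end{thm}

\begin{proof}
Under these assumptions $X$ has discrete spectrum, and every harmonic function on $C(X)$ has an expansion $\sum_{j}c_{j}r^{\alpha_{j}}\varphi_{j}$, where now $\alpha_{j}\geq0$ and $\alpha_{j}(\alpha_{j}+\kappa-2)=\lambda_{j}$; see \cite{X16} and Theorem 3.1 in \cite{Huang19}.
Thus (\ref{coeff}) holds, and with it Proposition \ref{liouville}.
Proposition \ref{compact} does not require noncollapsing.
The proofs of Proposition \ref{key} and Theorem \ref{main} now apply without change, with $\dim\mathcal{P}_{k}=N_{X}(k(k+\kappa-2))$.
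\end{proof}

In Remark 1.14 of \cite{Huang21}, this bound is stated under the additional hypothesis $\mu(B_{r}(p))=O(r^{\kappa})$.
Section 5 of \cite{Huang21} drops that hypothesis when $M$ has nonnegative sectional curvature and the limit measure is a multiple of the $\kappa$-dimensional Hausdorff measure, but the bound obtained there has $k+\frac{n-\kappa}{2}$ in place of $k$ on its right side.
Theorem \ref{collapsed} contains both results.

\end{document}
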